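\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\cO{{\mathcal O}}
\newcommand\cB{{\mathcal B}}
\newcommand\cP{{\mathcal P}}
\newcommand\cX{{\mathcal X}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\cq{/\hspace*{-2pt}/}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{Observable actions and parabolic sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

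\begin{abstract}
Let a connected affine algebraic group $G$ act on an irreducible affine variety $X$. Renner and Rittatore proved that the action is observable if and only if the general orbits are closed and all rational invariants are quotients of regular ones. We replace both conditions by a single condition on characters: the weights of the $P$-semi-invariants on a suitable subvariety $Z\subset X$ form a group, where $P$ is a parabolic subgroup. The criterion holds for every $G$ and $X$, in every characteristic, and $Z$ can be chosen stable under all $G$-automorphisms of $X$. We also determine the groups for which closedness of the general orbits already implies observability. For all other groups, over an uncountable field, observability is not a constructible condition in families.
\end{abstract}

\maketitle

\section{Introduction}

Bia{\l}ynicki-Birula, Hochschild and Mostow \cite{BHM} found two ways of recognizing an observable subgroup $H$ of an affine algebraic group $G$. One is geometric: $G/H$ is quasi-affine. The other involves only characters: the weights of the $H$-semi-invariant functions on $G$ form a group. See \cite{FS} and \cite[\S 3]{Ti} for accounts of this theory.

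Renner and Rittatore \cite{RR} extended the notion to actions. They call an action of $G$ on an affine variety $X$ \emph{observable} if each nonzero $G$-stable ideal of the coordinate ring contains a nonzero invariant. Their main theorem extends the geometric criterion to this setting. The purpose of the present paper is to extend the criterion by characters to all actions, and to find out how far either criterion can be simplified.

We fix an algebraically closed field $\Bbbk$ of arbitrary characteristic. Algebraic groups are smooth and affine. Except in Remark \ref{rem:general}, $G$ is connected and $X$ is an irreducible affine $G$-variety. The action on functions is $(g\cdot f)(x)=f(g^{-1}x)$. We write $[A]$ for the quotient field of a domain $A$, $V(I)$ for the zero set of an ideal $I$, and $R_u(G)$ for the unipotent radical. The character group $\cX(G)$ is written additively. The weights of the nonzero semi-invariants in $\Bbbk[X]$ form a submonoid $E_G(X)\subset\cX(G)$.

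By \cite[Thm.~3.10]{RR}, the action is observable precisely when
\begin{enumerate}
\item[(1)] $\Bbbk(X)^G=\bigl[\Bbbk[X]^G\bigr]$, and
\item[(2)] some nonempty open subset of $X$ consists of closed orbits.
\end{enumerate}
Condition (1) concerns the whole field of invariants and is hard to verify; it is studied further in \cite{Re12,Re15}. Simpler criteria are known under extra hypotheses. Condition (1) can be omitted if $G$ is the direct product of a reductive and a unipotent group. It can be replaced by ``$E_G(X)$ is a group'' if $X$ is factorial, and this last condition replaces both (1) and (2) if $G$ is solvable \cite[3.13, 3.15, 3.16]{RR}. A criterion by semi-invariants is also known for subgroups of algebraic monoids \cite{RRm}.

Our main result, Theorem \ref{thm:main}, needs no such hypothesis. It states that
\[
\text{the action is observable}\iff E_P(Z)\text{ is a group},
\]
for either of two kinds of pairs $(P,Z)$. In the first, $P$ is a Borel subgroup and $Z$ is any minimal closed $P$-stable subset meeting all $G$-orbits. This case follows from a short descent argument. In the second, we are given an arbitrary group $\Gamma$ of $G$-automorphisms of $X$. Then $P$ is a parabolic subgroup, $Z$ is stable under $P$ and $\Gamma$, the map $G*_PZ\to X$ is generically bijective, and $P$ is minimal with these properties. In both cases the existence of one semi-invariant function on $Z$ implies (1) and (2). The criterion for solvable groups and the criterion of \cite{BHM} for connected groups are instances in which $(P,Z)=(G,X)$.

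The second case rests on Theorem \ref{thm:canonical}: if some nonzero $G$-stable ideal contains no nonzero semi-invariant, then the action has a reduction to a proper parabolic subgroup which is preserved by all $G$-automorphisms. For reductive $G$ this is what Kempf's theory \cite{Ke} gives when applied at the generic point, in the manner of \cite{RaRa}. In general one has to work with the algebra $\Bbbk[X]^{R_u(G)}$, which need not be finitely generated, and on which $\Gamma$ need not act locally finitely. We overcome this by a convexity argument in a building over the perfect closure of $\Bbbk(X)$.

The last section shows that the result cannot be simplified in the obvious ways. Theorem \ref{thm:groups} determines the groups for which (1) can be omitted, those for which (1) can be replaced by ``$E_G(X)$ is a group'', and those for which this condition suffices alone. In particular the passage to $Z$ is necessary. By Theorem \ref{thm:family}, whenever (1) cannot be omitted it cannot be replaced by any condition that is constructible in families, provided $\Bbbk$ is uncountable. Finally, the failure of observability is always detected by a real cocharacter, but not always by a rational one (Example \ref{ex:irrational}).

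\section{Preliminaries}

\begin{definition}
An action is \emph{semi-observable} if every nonzero $G$-stable ideal of $\Bbbk[X]$ contains a nonzero semi-invariant.
\end{definition}

By the Lie--Kolchin theorem, all actions of connected solvable groups are semi-observable. The first part of the next lemma is implicit in \cite[Cor.~3.15]{RR}.

\begin{lemma}\label{lem:monoid}
{\rm (i)} The action is observable if and only if it is semi-observable and $E_G(X)$ is a group.

{\rm (ii)} Let $E$ be a submonoid of a lattice, and let $\chi_1,\dots,\chi_r\in E$ be a basis of its rational span. The following are equivalent: {\rm (a)} $E$ is a group; {\rm (b)} $-n\sum\chi_i\in E$ for some $n>0$; {\rm (c)} every real linear form which is nonnegative on $E$ vanishes on $E$.
\end{lemma}

\begin{proof}
(i) Suppose the action is observable and $f\ne0$ has weight $\chi$. Some multiple $fh$ is a nonzero invariant, and then $h$ has weight $-\chi$. Conversely, a semi-invariant in an ideal becomes an invariant after multiplication by a semi-invariant of the opposite weight.

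(ii) Clearly (a) implies (b) and (b) implies (c). If (c) holds, the convex cone generated by $E$ is its linear span. So for $\chi\in E$, the element $-\chi$ is a combination of elements of $E$ with nonnegative real coefficients, which can be taken rational. Thus $-n\chi\in E$ for some $n>0$, and $-\chi=(n-1)\chi-n\chi\in E$.
\end{proof}

\begin{remark}\label{rem:general}
Our standing assumptions lose no generality: an action of any algebraic group $G$ on a possibly reducible $X$ is observable if and only if $G^0$ acts observably on every component. Assume the latter. Then $G^0$ acts observably on $X$ \cite[Lemma 3.1]{RR}. If $I$ is $G$-stable and $0\neq f\in I^{G^0}$, one of the elementary symmetric functions of the translates of $f$ is a nonzero element of $I^G$. For the converse, let $Y$ be a proper closed $G^0$-stable subset of a component $X_1$. Take a nonzero $G$-invariant vanishing on $GY$ and on all components not conjugate to $X_1$. It is nonzero on $X_1$.
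\end{remark}

Let $P\subset G$ be a parabolic subgroup and $Z\subset X$ a closed $P$-stable subset. We identify the induced space $G*_PZ$ with
\[
\{(gP,x):g^{-1}x\in Z\}\subset G/P\times X .
\]
All closed $G$-stable subsets of $G/P\times X$ arise in this way. Since $P$ is connected, $G*_PZ$ is irreducible if and only if $Z$ is. We have $\cO(G*_PZ)^G=\Bbbk[Z]^P$. The projection $\psi:G*_PZ\to X$ is proper, so its image $GZ$ is closed.

\begin{definition}
The closed $P$-stable subset $Z$ is a \emph{$P$-transversal} if $GZ=X$. It is a \emph{$P$-section} if, in addition, it is irreducible and the general fibre of $\psi$ is a single point.
\end{definition}

The last condition means that $\Bbbk(G*_PZ)$ is purely inseparable over $\Bbbk(X)$. In characteristic zero it says that $\psi$ is birational.

\begin{lemma}\label{lem:sections}
Minimal $P$-transversals exist and are irreducible. Every $P$-section is a minimal $P$-transversal. If $Z$ is a $P$-section of $X$, and $Z'$ is a $Q$-section of the $P$-variety $Z$, then $Z'$ is a $Q$-section of $X$.
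\end{lemma}

\begin{proof}
The noetherian space $X$ is itself a transversal, so minimal ones exist. If $Z_i$ are the components of a transversal, the closed sets $GZ_i$ cover $X$, so one of them is $X$. If $Z$ is a section and $Y\subsetneq Z$ is closed and $P$-stable, then $\dim G*_PY<\dim X$. Finally, $Q$ is parabolic in $G$, and both maps in
\[
G*_QZ'=G*_P(P*_QZ')\to G*_PZ\to X
\]
are surjective and generically one-to-one.
\end{proof}

We shall use the rational form of the Hilbert--Mumford theorem.

\begin{theorem}[Kempf]\label{thm:kempf}
Let $S$ be a connected reductive group over a perfect field $F$, acting on an affine $F$-variety $Y$. Let $Y_0\subset Y$ be closed and $S$-stable, and let $y\in Y(F)$ lie outside $Y_0$. If the orbit closure of $y$ over $\overline F$ meets $Y_0$, then there is a cocharacter $\lambda$ of $S$, defined over $F$, such that $\lim_{t\to0}\lambda(t)y$ exists and lies in $Y_0$.
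\end{theorem}

\begin{proof}
See \cite[Thm.~4.2 and Cor.~4.3]{Ke}.
\end{proof}

Let $S$ be a connected semisimple group over $\Bbbk$ and $F$ an extension of $\Bbbk$. We recall the \emph{vector building} $\cB$ of $S_F$; see \cite{Ro,BMR}. It is the union of the \emph{apartments} $\Hom(\mathbb G_m,T)\otimes\RR$, for $T$ a split maximal torus of $S_F$. Each point $\lambda$ determines a parabolic $F$-subgroup $P_\lambda$, proper if $\lambda\neq0$, and $\lambda$ is identified with its conjugates under $P_\lambda(F)$. The \emph{facets} are the relatively open cones into which the root hyperplanes divide the apartments. We give each apartment the scalar product $\ip xy=\sum_\alpha\alpha(x)\alpha(y)$, where $\alpha$ runs over the roots. The following facts are standard.
\begin{itemize}
\item Any two facets lie in a common apartment.
\item The Euclidean metrics of the apartments glue to a complete CAT(0) metric $d$, for which the apartments are convex and isometrically embedded (see also \cite[II.3.14, II.10A.4]{BH}).
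\item Automorphisms of $S$ and $\Bbbk$-automorphisms of $F$ act on $\cB$ by isometries fixing $0$, compatibly with $\lambda\mapsto P_\lambda$.
\end{itemize}
Thus $\ip xy$ and $sx+ty$, for $s,t\geq0$, can be computed in any apartment containing $x$ and $y$. They are respected by every isometry fixing $0$.

Call a function $m:\cB\to\RR$ \emph{admissible} if it is continuous, positively homogeneous and concave on segments. There are two examples. First, $\ip x{\cdot}$ is admissible. Indeed, $2\ip xy=|x|^2+|y|^2-d(x,y)^2$. As $y$ moves along a segment, $d(x,y)^2$ satisfies the CAT(0) inequality, while $|y|^2$ satisfies it with equality.

Second, let $V$ be a finite-dimensional $S$-module and $0\neq v\in V\otimes F$. For $\lambda$ in the apartment of $T$, write $v=\sum v_\chi$ as a sum of $T$-weight vectors and put
\[
m_v(\lambda)=\min\{\chi(\lambda):v_\chi\ne0\}.
\]
This is well defined on $\cB$ because $P_\lambda$ preserves the filtration of $V\otimes F$ given by $\lambda$. On each apartment it is a minimum of linear forms of uniformly bounded norm, so it is admissible. For a cocharacter $\lambda$, the limit $\lim_{t\to 0}\lambda(t)v$ exists if and only if $m_v(\lambda)\geq0$, and is zero if and only if $m_v(\lambda)>0$.

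The next lemma is a form of Kempf's optimization argument.

\begin{lemma}\label{lem:optimal}
{\rm (i)} Let $m$ be admissible and $C\subset\cB$ a nonempty closed convex cone. Then $\frac12|\cdot|^2-m$ attains its minimum on $C$ at a unique point $\beta$, and $m(c)\leq\ip\beta c$ for all $c\in C$.

{\rm (ii)} A nonempty closed convex set $K\subset\cB$ has a unique point $x$ of least norm, and $d(x,y)^2\leq|y|^2-|x|^2$ for all $y\in K$.
\end{lemma}

\begin{proof}
The function $q=\frac12|\cdot|^2-m$ is bounded below and satisfies
\[
q\bigl(\tfrac12x+\tfrac12y\bigr)\leq\tfrac12q(x)+\tfrac12q(y)-\tfrac18d(x,y)^2 .
\]
So on a closed convex set every minimizing sequence is Cauchy. This gives existence and uniqueness in (i), and in (ii) by taking $m=0$. For $c\in C$ and $t>0$ we have $m(\beta+tc)\geq m(\beta)+tm(c)$, whence
\[
0\leq q(\beta+tc)-q(\beta)\leq t\ip\beta c+\tfrac12t^2|c|^2-tm(c).
\]
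Dividing by $t$ and letting $t\to0$ proves (i). The inequality in (ii) is the Euclidean one, in an apartment containing $x$ and $y$.
\end{proof}

\section{Observable actions and sections}

We first show that observability can be tested on a transversal. We then construct sections on which the action is semi-observable.

\begin{proposition}\label{prop:descent}
Let $P\subset G$ be parabolic and let $Z$ be an irreducible $P$-transversal. If the action of $P$ on $Z$ is observable, so is the action of $G$ on $X$. The converse holds if $Z$ is minimal.
\end{proposition}

\begin{proof}
Put $A=\Bbbk[X]$, let $\overline A$ be its normalization, and let $\mathfrak c\subset A$ be the conductor. Let $I\subset A$ be a nonzero $G$-stable ideal. Replacing $I$ by $\mathfrak cI$, we may assume that it is also an ideal of $\overline A$. Since $GZ=X$, the image of $I$ in $\Bbbk[Z]$ is nonzero, so it contains a nonzero $P$-invariant $h$.

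View $h$ as a $G$-invariant element of $A'=\cO(G*_PZ)$. It vanishes on $\psi^{-1}(V(I))$. Since $\psi$ is proper, the domain $A'$ is finite over $A$, and $G*_PZ\to\Spec A'$ is surjective. After replacing $h$ by a power we therefore have $h\in IA'$. Hence $h$ is integral over the ideal $I$ of the normal domain $\overline A$. It follows that the constant term $a$ of its minimal polynomial over $\Bbbk(X)$ lies in the radical of $I$ in $\overline A$ \cite[5.14, 5.15]{AM}. Now $a\neq0$, and $a$ is $G$-invariant by uniqueness of the minimal polynomial. A power of $a$ is a nonzero element of $I^G$.

Conversely, suppose that $Z$ is minimal and the action on $X$ is observable. Let $J\subset\Bbbk[Z]$ be a nonzero $P$-stable ideal. By minimality the closed set $G\cdot V(J)$ is not $X$, so a nonzero $f\in A^G$ vanishes on it. As $GZ=X$ we have $f|_Z\neq0$, and a power of $f|_Z$ lies in $J^P$.
\end{proof}

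The following proposition takes the place of finite generation. It is close in spirit to the results of Balser--Lytchak \cite{BL} and Caprace--Lytchak \cite{CL} on centres and nested convex sets in finite-dimensional spaces. We give a direct proof.

\begin{proposition}\label{prop:centre}
Let $\Sigma\subset\cB$ and $s_0\in\Sigma$. Assume that for every finite subset $\Phi\subset\Sigma$ there exists $\lambda\in\cB$ with
\begin{equation}\tag{$*$}\label{eq:finite}
\ip\lambda{s_0}>0\qquad\text{and}\qquad\ip\lambda s\geq0\quad\text{for all }s\in\Phi .
\end{equation}
Then some $\nu\in\cB\setminus\{0\}$ is fixed by every isometry of $\cB$ that fixes $0$ and maps $\Sigma$ onto itself.
\end{proposition}

\begin{proof}
Let $C_0$ be the smallest convex cone containing $\Sigma$. Its closure $C$ is again a convex cone. Each point of $C_0$ lies in the convex cone generated by a finite subset of $\Sigma$. Since $\ip\lambda\cdot$ is admissible, the hypothesis therefore holds for all finite $\Phi\subset C_0$.

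\emph{Step 1. There exist $e_1,\dots,e_r,e\in C_0$ and $\kappa>0$ such that $|\mu|\leq\kappa\ip\mu e$ for all $\mu\in C$ with $\ip\mu{e_i}\geq0$, $i=1,\dots,r$.}

Let $\sigma$ be a facet of largest dimension among those meeting $C_0$. Since $s_0\neq0$, we have $\sigma\ne\{0\}$. Let $e_1,\dots,e_r$ be a maximal linearly independent subset of $C_0\cap\sigma$, and put $e=\sum e_i$. These notions do not depend on the apartment containing $\sigma$.

Given $c\in C_0$, choose an apartment containing $\sigma$ and $c$. For small $t>0$, the point $e_1+tc\in C_0$ lies in a facet whose closure contains $\sigma$. By the choice of $\sigma$, it lies in $\sigma$. Hence, in this apartment, $c$ is a linear combination of the $e_i$. It follows that
\[
|c|\leq\kappa\sum_i|\ip c{e_i}|,
\]
where $\kappa$ depends only on the Gram matrix of the $e_i$. By continuity this holds for all $c\in C$. Finally $\sum_i\ip\mu{e_i}=\ip\mu e$, as one sees in an apartment containing $\sigma$ and $\mu$.

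\emph{Step 2. The cone $C^+=\{\mu\in C:\ip\mu c\geq0\text{ for all }c\in C_0\}$ is not $\{0\}$.}

For each finite $\Phi\subset C_0$ containing the $e_i$, consider the closed convex set
\[
K_\Phi=\{\mu\in C:\ip\mu e\geq1\text{ and }\ip\mu s\geq0\text{ for all }s\in\Phi\}.
\]
Take $\lambda$ as in \eqref{eq:finite}. Lemma \ref{lem:optimal}(i) gives $\beta\in C$ with $\ip\beta c\geq\ip\lambda c$ for all $c\in C$. So $\beta\neq0$, and $\ip\beta s\geq0$ for $s\in\Phi$. By Step 1, $\beta/\ip\beta e$ is a point of $K_\Phi$ of norm at most $\kappa$.

Let $x_\Phi$ be the point of least norm in $K_\Phi$. For $\Phi\subset\Phi'$, Lemma \ref{lem:optimal}(ii) gives $d(x_\Phi,x_{\Phi'})^2\leq|x_{\Phi'}|^2-|x_\Phi|^2$. The norms increase and are bounded by $\kappa$, so $(x_\Phi)$ is a Cauchy net. Its limit lies in every $K_\Phi$, and is thus a nonzero point of $C^+$.

\emph{Step 3.} The set
\[
K=\{x\in\cB:\ip x\mu\geq|\mu|\text{ for all }\mu\in C^+\}
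\]
is closed and convex. It contains $\kappa e$ by Step 1, and it does not contain $0$ by Step 2. An isometry fixing $0$ and preserving $\Sigma$ preserves $C_0$, $C^+$ and $K$. We take for $\nu$ the point of least norm in $K$.
\end{proof}

\begin{theorem}\label{thm:canonical}
Suppose that the action of $G$ on $X$ is not semi-observable. Then there exist a parabolic subgroup $P\neq G$ and a $P$-section which is stable under all $G$-automorphisms of $X$.
\end{theorem}

\begin{proof}
Put $A=\Bbbk[X]$, $U=R_u(G)$, $L=G/U$, and let $S$ be the derived group of $L$. Let $I\subset A$ be a nonzero $G$-stable ideal without nonzero semi-invariants. Then $J=I^U$ is a nonzero $L$-stable ideal of $A^U$. We have $J^S=0$, since otherwise the torus $L/S$ would have an eigenvector in $J^S$.

Let $F$ be the perfect closure of $\Bbbk(X)$ and $\cB$ the vector building of $S_F$. For each nonzero finite-dimensional $L$-submodule $M\subset A^U$, the inclusion $M\subset F$ is a nonzero vector
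\[
v_M\in\Hom_\Bbbk(M,F)=M^*\otimes F.
\]
Let $\beta_M$ be the point given by Lemma \ref{lem:optimal}(i) for $m=m_{v_M}$ and $C=\cB$. Let $\Sigma$ be the set of all the $\beta_M$. Fix one such module $M_0\subset J$ and put $s_0=\beta_{M_0}$.

We check the hypothesis of Proposition \ref{prop:centre}. Given $M_1,\dots,M_n$, let $A_1\subset A^U$ be the subalgebra generated by $M_0,\dots,M_n$. Then $Y=\Spec A_1$ is a closed $S$-stable subvariety of $\bigoplus_{i=0}^n M_i^*$, and $y=(v_{M_i})_i$ is an $F$-point of $Y$ outside $Y_0=V(M_0A_1)$. An $S$-invariant of $A_1$ vanishing on $Y_0$ has a power in $J^S$, so it is zero. Thus $Y_0\to Y\cq S$ is dominant. Its image is closed because $S$ is reductive, so it is surjective. This remains true over $\overline F$. Since disjoint closed stable subsets have disjoint images in the quotient, the orbit closure of $y$ meets $Y_0$. Theorem \ref{thm:kempf} now gives $\lambda\in\cB$ with $m_{v_{M_0}}(\lambda)>0$ and $m_{v_{M_i}}(\lambda)\geq0$ for all $i$. As $\ip{\beta_{M_i}}\lambda\geq m_{v_{M_i}}(\lambda)$, condition \eqref{eq:finite} holds. Let $\nu\neq0$ be the point provided by Proposition \ref{prop:centre}.

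For an automorphism $a$ of $X$, let $a^*$ be the unique automorphism of $F$ extending $f\mapsto f\circ a$. It acts on $\cB$ and on the $F$-points of any $\Bbbk$-variety. The group $G$ also acts on $\cB$ through conjugation on $S$; we denote this action by a dot. For $g\in G$, both $g^*v_M$ and $g\cdot v_M$ are the map $f\mapsto f\circ g$. By the uniqueness in Lemma \ref{lem:optimal}, $g^*\beta_M=g\cdot\beta_M$. So the isometry $x\mapsto g^{-1}\cdot(g^*x)$ fixes $\Sigma$ pointwise.

If $\gamma$ is a $G$-automorphism of $X$, then $f\mapsto f\circ\gamma$ is an isomorphism of $M$ onto another $L$-submodule $M'\subset A^U$. Its transpose takes $v_{M'}$ to $\gamma^*v_M$. Hence $\gamma^*\beta_M=\beta_{M'}$, and $\gamma^*$ permutes $\Sigma$. We conclude that
\[
g^*\nu=g\cdot\nu,\qquad\gamma^*\nu=\nu .
\]

The parabolic subgroups of $S$ of the same type as $P_\nu$ form a flag variety $G/P$, with $P\neq G$, and $P_\nu$ is an $F$-point $q$ of it. Let $\eta\in X(F)$ be given by the inclusion $A\subset F$. Then
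\[
g^*(q,\eta)=(gq,g\eta),\qquad\gamma^*(q,\eta)=(q,\gamma\eta).
\]
Let $W$ be the closure of the image of $(q,\eta):\Spec F\to G/P\times X$. Automorphisms of $F$ do not change this image. So the irreducible variety $W$ is stable under $G$ and under every $\mathrm{id}\times\gamma$. Therefore $W=G*_PZ$, where $Z$ is irreducible and stable under every $\gamma$. Finally $W$ dominates $X$ and $\Bbbk(X)\subset\Bbbk(W)\subset F$. Hence $Z$ is a $P$-section.
\end{proof}

We can now prove the main result. Note that pairs of both kinds below always exist, since $X$ itself is a $B$-transversal and a $G$-section.

\begin{theorem}\label{thm:main}
Let $G$ be a connected affine algebraic group acting on an irreducible affine variety $X$. Let $B$ be a Borel subgroup of $G$, and $\Gamma$ any group of $G$-automorphisms of $X$. Choose a pair $(P,Z)$ in one of the following ways.
\begin{enumerate}
\item[(A)] $P=B$, and $Z$ is a minimal $B$-transversal.
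\item[(B)] $P$ is minimal among the parabolic subgroups that admit a $\Gamma$-stable section, and $Z$ is such a section.
\end{enumerate}
Then the action of $P$ on $Z$ is semi-observable. Moreover, if $\chi_1,\dots,\chi_r\in E_P(Z)$ is a basis of the rational span of $E_P(Z)$, the following are equivalent.
\begin{enumerate}
\item[(i)] The action of $G$ on $X$ is observable.
\item[(ii)] $E_P(Z)$ is a group.
\item[(iii)] For some $n>0$ there is a nonzero $P$-semi-invariant on $Z$ of weight $-n(\chi_1+\dots+\chi_r)$.
\item[(iv)] Every $\lambda\in\Hom(\cX(P),\RR)$ which is nonnegative on $E_P(Z)$ vanishes on $E_P(Z)$.
\item[(v)] $E_B(Z')$ is a group for some irreducible $B$-transversal $Z'$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (A) the action on $Z$ is semi-observable because $B$ is solvable. Suppose it is not so in case (B). The group $\Gamma$ acts on $Z$ by $P$-automorphisms. Theorem \ref{thm:canonical}, applied to the $P$-variety $Z$, gives a parabolic subgroup $Q\subsetneq P$ and a $\Gamma$-stable $Q$-section of $Z$. By Lemma \ref{lem:sections} this is a $Q$-section of $X$, contrary to the minimality of $P$.

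In both cases $Z$ is a minimal $P$-transversal. By Proposition \ref{prop:descent}, (i) holds if and only if the action of $P$ on $Z$ is observable. By Lemma \ref{lem:monoid} this is equivalent to each of (ii), (iii) and (iv). Case (A) shows that (i) implies (v). If (v) holds, then $B$ acts observably on $Z'$ by Lemma \ref{lem:monoid}, and Proposition \ref{prop:descent} gives (i).
\end{proof}

\begin{corollary}\label{cor:dense}
Suppose that a group $\Gamma$ of $G$-automorphisms of $X$ preserves no $P$-section with $P\neq G$. This holds, for instance, if $\Gamma$ has a Zariski dense orbit. Then the action of $G$ is observable if and only if $E_G(X)$ is a group.
\end{corollary}

\begin{proof}
Under the hypothesis, $(G,X)$ is a pair of type (B). If $\Gamma x$ is dense, a $\Gamma$-stable $P$-section $Z$ contains some $gx$, hence the dense set $g\Gamma x$. So $Z=X$, and $P=G$ by dimension.
\end{proof}

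The group $\Gamma$ need not be algebraic. If $G$ is a closed subgroup of the unit group of an irreducible affine monoid $X$, acting by left translations, one can take for $\Gamma$ the right translations by units; compare \cite{RRm}. When $X$ is a group, this is the criterion of \cite{BHM}.

\begin{example}
Let $T\subset B$ be a maximal torus and suppose that $G\cdot X^T$ is dense in $X$, as for the action of $G$ on itself by conjugation. For some component $X_1$ of $X^T$, the set $Z'=\overline{BX_1}$ is an irreducible $B$-transversal. A nonzero semi-invariant on $Z'$ does not vanish identically on $X_1$, so its weight is trivial. Thus $E_B(Z')=\{0\}$, and the action is observable.
\end{example}

\section{The case of closed general orbits}

We now determine when the section $Z$ can be dispensed with. Throughout, $\mathsf B$ denotes the upper triangular subgroup of $\PGL_2$.

\begin{lemma}\label{lem:tori}
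Let $H$ be a connected algebraic group generated by its tori. If a maximal torus centralizes $R_u(H)$, then $H$ is reductive.
\end{lemma}

\begin{proof}
All tori centralize $R_u(H)$, which is therefore central. If it is nontrivial, some quotient of $H$ is a central extension of $L=H/R_u(H)$ by $\mathbb G_a$. As $L$ is affine, this extension has a section as a variety, so it is given by a class in $H^2(L,\Bbbk)$. That group is zero \cite[II.4.11]{Ja}. Hence $\mathbb G_a$ is a quotient of $H$, which is impossible for a group generated by tori.
\end{proof}

\begin{lemma}\label{lem:D}
Let $H$ be a closed connected normal subgroup of $G$ whose maximal tori do not centralize $R_u(H)$. Then there is a closed connected subgroup $D\subset H$, with a surjective homomorphism $D\to\mathsf B$, such that $G/D$ is affine.
\end{lemma}

\begin{proof}
Choose an embedding $\lambda:\mathbb G_m\to H$ whose image does not centralize $R_u(H)$. After replacing $\lambda$ by its inverse if necessary, the connected group
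\[
U_+=\bigl\{u\in R_u(H):\lim_{t\to0}\lambda(t)u\lambda(t)^{-1}=1\bigr\}
\]
is nontrivial \cite[Prop.~2.1.8]{CGP}. Conjugation by $\lambda$ makes $\Bbbk[U_+]$ a nonnegatively graded Hopf algebra whose degree zero part is $\Bbbk$. A nonzero element $f$ of least positive degree $n$ is primitive, that is, a homomorphism $U_+\to\mathbb G_a$. Put $D=\lambda(\mathbb G_m)\ltimes U_+$. The required surjection is
\[
u\lambda(t)\mapsto\begin{pmatrix}t^n&f(u)\\0&1\end{pmatrix}.
\]
We have $U_+\subset R_u(G)$, and homogeneous spaces of unipotent groups are affine. So $G/U_+\to G/R_u(G)$ is an affine morphism, and $G/U_+$ is affine. The same is true of its quotient $G/D$ by the free action of the torus $D/U_+$.
\end{proof}

In this situation, let $X_0$ be an irreducible affine $\mathsf B$-variety. Then $X=G*_DX_0$ is an irreducible affine $G$-variety. Its closed $G$-stable subsets correspond to the closed $\mathsf B$-stable subsets of $X_0$, and $\Bbbk[X]^G=\Bbbk[X_0]^{\mathsf B}$. Hence one action is observable if and only if the other is; see also \cite[Prop.~3.17]{RR}.

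\begin{theorem}\label{thm:groups}
Let $G$ be a connected affine algebraic group, and let $G^\infty$ be the last term of its derived series. Consider all actions of $G$ on irreducible affine varieties $X$.
\begin{enumerate}
\item[(a)] Every action with closed general orbits is observable if and only if the maximal tori of $G$ centralize $R_u(G)$.
\item[(b)] Every action with closed general orbits for which $E_G(X)$ is a group is observable if and only if $G^\infty$ is semisimple (or trivial).
\item[(c)] Every action for which $E_G(X)$ is a group is observable if and only if $G$ is solvable.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency in (c) is \cite[Cor.~3.16]{RR}. For (a) and (b) we argue as in \cite[Prop.~3.13]{RR}. Suppose the general orbits are closed, and let $I$ be a nonzero $G$-stable ideal. Some closed orbit is disjoint from $V(I)$, so $I^H\neq0$ for every reductive normal subgroup $H$. In (a), take for $H$ the subgroup generated by all tori. It is reductive by Lemma \ref{lem:tori}, and $G/H$ is unipotent, so $I^G\neq0$. In (b), take $H=G^\infty$. Then $G/H$ is solvable, so $I^H$ contains a nonzero semi-invariant, and Lemma \ref{lem:monoid} applies.

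For necessity in (a), apply Lemma \ref{lem:D} with $H=G$. Let $X=G*_D\PGL_2$, where $\mathsf B$ acts on $\PGL_2$ by left translations. All orbits are closed, there is more than one, and all invariants are constant. So the action is not observable.

For (b), suppose that $H=G^\infty$ is not semisimple. Being perfect, $H$ is then not reductive. It is generated by its tori, since its quotient by the subgroup they generate is both unipotent and perfect. By Lemma \ref{lem:tori} we may apply Lemma \ref{lem:D} to $H$ and form $X$ as before. Every character of $G$ is trivial on $H\supset D$. It therefore defines a semi-invariant on $G/D$, and so on $X$. Thus $E_G(X)=\cX(G)$ is a group.

For (c), suppose that $G$ is not solvable. Take a nontrivial simple module for the quotient of $G$ by its radical, and let $X$ be the orbit closure of a highest weight vector. Then $E_G(X)=\{0\}$, but no nonzero invariant vanishes at the fixed point $0\in X$.
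\end{proof}

\begin{remark}
The group $\operatorname{SL}_2\ltimes\Bbbk^2$ has no nontrivial characters, so it is observable in every algebraic group containing it as a closed subgroup \cite{BHM}. By the proof above, it nevertheless has a non-observable action with all orbits closed. In particular, factoriality cannot be removed from \cite[Cor.~3.15]{RR}.
\end{remark}

For the groups excluded in Theorem \ref{thm:groups}(a), one might still hope to replace condition (1) by a condition on orbits and stabilizers. To show that no constructible condition will do, we use an example of Lesieutre.

Assume from now on that $\Bbbk$ is uncountable. Let $\cP$ be the variety of ordered sets of ten distinct points of $\PP^2$, and let $S_p$ be the blow-up of $\PP^2$ at $p\in\cP$. We identify $\operatorname{Pic}S_p$ with the lattice $N=\ZZ h\oplus\bigoplus_{i=1}^{10}\ZZ\epsilon_i$ of signature $(1,10)$, where $h$ is the class of a line and the $\epsilon_i$ are the exceptional classes.

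\begin{theorem}[Lesieutre]\label{thm:les}
There exist an isometry $\phi$ of $N$, a real number $\rho>1$ and a class $c\in N\otimes\RR$, with $c\cdot h=1$ and $\phi c=\rho c$, having the following property. The class $c$ is nef on $S_p$ for very general $p$, and it is not nef for $p$ in any of infinitely many distinct prime divisors of $\cP$.
\end{theorem}

\begin{proof}
See \cite[Thm.~1.2 and \S 3]{Le}.
\end{proof}

Define $\tau:N\oplus N\to N$ by $\tau(a,b)=a+\phi^{-1}b-b$. Let $E_p\subset N$ be the monoid of all $\tau(a,b)$ with $H^0(S_p,a)\neq0$ and $H^0(S_p,b)\neq0$.

\begin{lemma}\label{lem:Ep}
If $c$ is not nef on $S_p$, then $E_p=N$. If $c$ is nef on $S_p$, the classes $\alpha\in N\otimes\RR$ with $\alpha\cdot E_p\geq0$ are exactly the nonnegative multiples of $c$.
\end{lemma}

\begin{proof}
We have $\alpha\cdot\tau(a,b)=\alpha\cdot a+(\phi\alpha-\alpha)\cdot b$. So $\alpha\cdot E_p\geq0$ if and only if $\alpha$ and $\phi\alpha-\alpha$ are both nef. Assume this. As $\phi$ is an isometry, $c^2=0$. Hence $c$ lies, along with all nef classes, in the cone $\{x:x^2\geq0,\ x\cdot h\geq0\}$. Therefore
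\[
\alpha\cdot c\geq0\qquad\text{and}\qquad(\rho^{-1}-1)\,\alpha\cdot c=(\phi\alpha-\alpha)\cdot c\geq0 .
\]
Thus $\alpha\cdot c=0$, and the signature of $N$ forces $\alpha\in\RR_{\geq0}c$. If $c$ is nef, all these classes qualify. If not, only $\alpha=0$ does, and $E_p$ is a group by Lemma \ref{lem:monoid}. It contains $h$ and the $\epsilon_i$, so it is $N$.
\end{proof}

\begin{theorem}\label{thm:family}
Let $\Bbbk$ be uncountable, and suppose that the maximal tori of $G$ do not centralize $R_u(G)$. Then there is a smooth family of irreducible affine $G$-varieties, over an irreducible base, with the following properties. All orbits are closed and all stabilizers are conjugate. The observable members and the non-observable members both form Zariski dense subsets of the base.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:D} and the paragraph following it, it suffices to construct such a family of free actions of $\mathsf B$.

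Let $\mathcal W\to\cP$ be the family with fibres $W_p=S_p\times S_p$. Each $\ell\in N\oplus N$ defines a line bundle $\cO(\ell)$ on $\mathcal W$. Choose $a_0\in N$ sufficiently ample on one surface $S_p$ and put $\theta=(a_0,a_0)$. After replacing $\cP$ by a nonempty affine open subset, we may assume that $\cO(\theta)$ is relatively ample and has two sections $s_0,s_1$ whose common zero set has codimension two in every fibre. Let $\mathcal W^\circ$ be the complement of this set. The morphism $[s_0:s_1]:\mathcal W^\circ\to\PP^1$ is affine, because the open sets $\{s_i\neq0\}$ are affine. Identify $\PP^1$ with $\mathsf B\backslash\PGL_2$, and put
\[
\mathcal Y=\Spec_{\mathcal W^\circ}\bigoplus_{\ell\in\ker\tau}\cO(\ell),\qquad
\mathfrak X=\mathcal Y\times_{\PP^1}\PGL_2 .
\]
Here $\mathcal Y$ is a principal bundle over $\mathcal W^\circ$ under a torus, and $\mathfrak X$ is a principal $\mathsf B$-bundle over $\mathcal Y$. The variety $\mathfrak X$ is affine over $\PGL_2$, hence affine. The morphism $\mathfrak X\to\cP$ is smooth with irreducible fibres $X_p$, on which $\mathsf B$ acts freely with closed orbits.

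Identify $\cX(\mathsf B)$ with $\ZZ$ so that semi-invariants of weight $n$ on $\PGL_2$ are sections of $\cO_{\PP^1}(2n)$. Since we have removed only a subset of codimension two from $W_p$, the semi-invariants of weight $n$ on $X_p$ form the space
\[
\bigoplus_{\ell\in\ker\tau}H^0\bigl(W_p,\cO(\ell+2n\theta)\bigr).
\]
By the K\"unneth formula, $E_{\mathsf B}(X_p)=\{n:2n\tau(\theta)\in E_p\}$. If $c$ is not nef on $S_p$, this is $\ZZ$ by Lemma \ref{lem:Ep}. If $c$ is nef, it is $\ZZ_{\geq0}$, because $\theta$ is effective and $c\cdot\tau(\theta)=\rho\,c\cdot a_0>0$. So the action on $X_p$ is observable exactly when $c$ is not nef on $S_p$. Theorem \ref{thm:les} completes the proof.
\end{proof}

Our last example shows that real coefficients are needed in Theorem \ref{thm:main}(iv), even for linear actions of solvable groups.

\begin{example}\label{ex:irrational}
Let $\Bbbk=\mathbb C$ and let $p$ be very general, represented by vectors $p_1,\dots,p_{10}\in\mathbb C^3$. The group $U=\{u\in\mathbb C^{10}:\sum u_ip_i=0\}$ acts on $R=\mathbb C[x_1,\dots,x_{10},y_1,\dots,y_{10}]$ by $x_i\mapsto x_i$, $y_i\mapsto y_i+u_ix_i$. Grade $R$ by $N$, with $\deg x_i=\epsilon_i$ and $\deg y_i=h-\sum_{j\neq i}\epsilon_j$. By a theorem of Nagata and Mukai \cite{Mu}, there is an isomorphism of graded algebras
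\[
R^U\cong\bigoplus_{a\in N}H^0(S_p,a).
\]
Now grade $R\otimes R$ by $N$ through $\tau$. The resulting action of $T=\Hom(N,\mathbb C^*)$ normalizes $U\times U$, since $\deg y_i-\deg x_i$ does not depend on $i$. We obtain a linear action of the solvable group $G=T\ltimes(U\times U)$ on $X=\mathbb C^{40}$, with $E_G(X)=E_p$. By Lemma \ref{lem:Ep}, the action is not observable, and the only forms violating (iv) are the positive multiples of $c$. None of these is rational, because the eigenvalue $\rho$ is an algebraic unit greater than $1$ and hence irrational.
\end{example}

\end{document}
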